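\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks,breaklinks,linkcolor=blue]{hyperref}

\newcommand\BBC{{\mathbb C}}
\newcommand\BBH{{\mathbb H}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\BBR{{\mathbb R}}
\newcommand\BBS{{\mathbb S}}
\newcommand\BBT{{\mathbb T}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\bfi{\mathbf{i}}
\newcommand\bfj{\mathbf{j}}
\newcommand\bfk{\mathbf{k}}
\newcommand\sfC{\mathsf C}
\newcommand\sfD{\mathsf D}
\newcommand\sfT{\mathsf T}
\newcommand\sfO{\mathsf O}
\newcommand\sfI{\mathsf I}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\U{U}
\DeclareMathOperator\Or{O}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\diag{diag}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}

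\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\title[On Supplements to Reflection Subgroups]
{On Supplements to Reflection Subgroups of Quaternionic Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"ohrle and Schmitt have listed the parabolic subgroups of irreducible quaternionic reflection groups that have no complement in their normalizer. We determine by how much each of them fails to have one, and we prove a substitute for the complement that holds for all reflection subgroups. Namely, every reflection subgroup $M$ of a quaternionic reflection group has a supplement in its normalizer that meets $M$ in a product of cyclic groups, one in each irreducible component of $M$. This remains true in an arbitrary finite subgroup of $\GL_n(\BBH)$, with exactly one exceptional component, the group $W(S_1)$. For a parabolic subgroup of an irreducible reflection group, the least order of the intersection with a supplement is $1$ or $2$, apart from one case where it is $4$ and one family where it is unbounded.
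\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a reflection subgroup of a finite Coxeter group $G$. A lemma of Howlett \cite{How80} says that the stabilizer of a chamber of $M$ is a complement to $M$ in $N_G(M)$. Over the complex numbers, parabolic subgroups still have complements by a theorem of Muraleedaran--Taylor \cite{MT18}, but other reflection subgroups need not; see Gobet--Henderson--Marin \cite[Sect.~6]{GHM21} and the discussion in \cite{DPR25}. Over the quaternions, even parabolic subgroups may fail to have one. R\"ohrle and Schmitt found all such cases. The notation in their theorem is recalled in Sections~\ref{sec:prelim} and~\ref{sec:para}.

\begin{theorem}[{\cite[Thm.~1.1]{RS26}}]
\label{thm:RS}
A parabolic subgroup $P$ of an irreducible quaternionic reflection group $G$ has no complement in $N_G(P)$ precisely in the following cases, up to conjugacy.
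\begin{enumerate}
\item\label{RS:1} $G=G_n(K,H)$, where either $(K,H)=(\sfO,\sfT)$, or $K=\sfD_d$ with $d$ even and $H\in\{\sfC_d,\sfC_{2d},\sfD_{d/2}\}$; and $P=P_\lambda$ for a partition $\lambda$ of some $m<n$ with more than $n-m$ odd parts.
\item\label{RS:2} $(G,P)$ is $(W(Q),G(4,2,2))$, $(W(R),\sfC_2)$, $(W(S_3),\sfC_2)$, $(W(U),\sfC_2^2)$ or $(W(U),\sfC_2^3)$.
\end{enumerate}
\end{theorem}

This leaves open how far these normalizers are from being split, and what remains of Howlett's lemma for reflection subgroups that are not parabolic. We answer both questions in terms of \emph{supplements}, that is, subgroups $C\leq N_G(M)$ with $N_G(M)=MC$. A complement is a supplement with $C\cap M=1$. Our first theorem has no hypothesis on the reflection subgroup.

\begin{theorem}
\label{thm:main}
Let $G\leq\GL_n(\BBH)$ be a finite group, and let $M\leq G$ be generated by reflections, with irreducible components $M_1,\dots,M_k$.
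\begin{enumerate}
\item\label{main:1} If $G$ is a reflection group, then $M$ has a supplement $C$ in $N_G(M)$ with
\[C\cap M=Z_1\times\dots\times Z_k,\]
where $Z_i$ is a cyclic subgroup of $M_i$ for every $i$.
\item\label{main:2} For arbitrary $G$ the same holds, except that $Z_i\cong\sfC_6\times\sfC_2$ when $M_i$ is of type $W(S_1)$. In particular, there is always a supplement $C$ with $C\cap M$ abelian.
\item\label{main:3} There is a finite group $G\leq\GL_4(\BBH)$ with normal subgroup $M=W(S_1)$ in which no supplement to $M$ meets $M$ in a cyclic group.
\end{enumerate}
\end{theorem}

For parabolic subgroups we find the exact minimum. Define the \emph{defect}
\[\partial(G,P):=\min\{|C\cap P|\mid C\leq N_G(P),\ N_G(P)=PC\}.\]
Theorem~\ref{thm:RS} lists the pairs with $\partial(G,P)>1$. The next theorem therefore completes the computation of the defect for all parabolic subgroups of all irreducible groups.

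\begin{theorem}
\label{thm:defect}
Let $(G,P)$ be one of the pairs in Theorem~\ref{thm:RS}.
\begin{enumerate}
\item\label{def:1} If $G=G_n(\sfD_d,\sfC_d)$ and $m=n-1$, then $\partial(G,P)$ is the largest power of $2$ dividing $d$.
\item\label{def:2} If $(G,P)=(W(U),\sfC_2^3)$, then $\partial(G,P)=4$.
\item In all other cases, $\partial(G,P)=2$.
\end{enumerate}
Except in case \ref{def:2}, the minimum is attained by a supplement $C$ with $C\cap P$ cyclic. In case~\ref{def:2}, no supplement meets $P$ in a cyclic group.
\end{theorem}

\begin{remark}
In Theorem~\ref{thm:main}~\ref{main:1}, all $k$ factors may be needed and their orders are unbounded, even for irreducible complex $G$. Indeed, let $A$ be the diagonal subgroup of $G=G(2^{r+1},1,k)$. Its Frattini subgroup $M=\sfC_{2^r}^k$ is a normal reflection subgroup of $G$. A supplement $C$ satisfies $A=M(C\cap A)$, so it contains $A$.

Nor can the $Z_i$ be taken central in $M_i$. If $g\in G(4,1,4)$ and $g^2=zI$ is scalar, then the product of the non-zero entries of $g$ is $\pm z^2=\pm1$, so $g\in G(4,2,4)$. Hence every supplement to $G(4,2,4)$ in $G(4,1,4)$ contains a non-central element of $G(4,2,4)$.
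\end{remark}

\begin{remark}
As far as we know, Theorem~\ref{thm:main} is new also for complex reflection groups, whose normalizers in $\GL_n(\BBC)$ are described in \cite{BMM99}. The proofs use the classification of quaternionic reflection groups. For the seven primitive groups of rank at least $3$ that are not complex, we use the lists of parabolic subgroups in \cite[Sect.~5.2]{RS26}, which were obtained by computer. The lower bound $\partial(G,P)\geq2$ in Theorem~\ref{thm:defect} is Theorem~\ref{thm:RS}. No new machine computation is involved.
\end{remark}

Section~\ref{sec:prelim} fixes notation and reduces Theorem~\ref{thm:main}~\ref{main:2} to irreducible $M$. Real and complex groups are treated in Section~\ref{sec:complex}, imprimitive groups in Section~\ref{sec:imprim}, and groups of rank $2$ in Section~\ref{sec:rank2}. Section~\ref{sec:prim} deals with the remaining primitive groups and finishes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:defect} is proved in Section~\ref{sec:para}.

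\section{Preliminaries}
\label{sec:prelim}

\subsection{Reflection subgroups}
Our conventions are those of \cite{RS26}. Thus $V=\BBH^n$ is a right vector space and matrices act from the left. All finite linear groups are taken inside the unitary group $\U_n(\BBH)$. We write $\BBS$ for the group of unit quaternions and $\BBT=\BBS\cap\BBC$. The scalar matrices $qI$ with $q\in\BBS$ form a group $\BBS I$, of which only $\pm I$ are central in $\U_n(\BBH)$.

A \emph{reflection} is an element $r$ of finite order for which $\Fix(r)^\perp$ is a line, the \emph{root line} of $r$. A \emph{reflection group} is a finite group generated by reflections. Its \emph{parabolic subgroups} are the pointwise stabilizers of subspaces; they are reflection groups by \cite[Thm.~1.1]{BST23}.

Let $M$ be a reflection group, and join two of its root lines if they are not orthogonal. The connected components of this graph span pairwise orthogonal subspaces $V_1,\dots,V_k$. Correspondingly $M=M_1\times\dots\times M_k$, where $M_i$ acts on $V_i$ as an irreducible reflection group and is trivial on $V_i^\perp$. These are the \emph{irreducible components} of $M$. The normalizer of $M$ permutes the spaces $V_i$.

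\subsection{The Kleinian groups}
Put
\[\zeta_d=e^{2\pi\bfi/d},\qquad\omega=\tfrac12(-1+\bfi+\bfj+\bfk),\qquad\xi=\tfrac1{\sqrt2}(\bfj-\bfk).\]
Then $\omega^3=1$, $\xi^2=-1$ and $\xi\omega\xi^{-1}=\omega^{-1}$. Conjugation by $\omega$ permutes $\bfi,\bfj,\bfk$ cyclically, and conjugation by $\xi$ sends them to $-\bfi,-\bfk,-\bfj$.

The finite subgroups of $\BBS$, the \emph{Kleinian groups}, are up to conjugacy $\sfC_d=\langle\zeta_d\rangle$, $\sfD_d=\langle\zeta_{2d},\bfj\rangle$ for $d\geq2$, $\sfT=\langle\sfD_2,\omega\rangle$, $\sfO=\langle\sfT,\xi\rangle$ and the binary icosahedral group $\sfI$. We also write $\sfD_1=\langle\bfj\rangle$. Table~\ref{tab:klein} records their well-known derived subgroups and normalizers; see for example \cite{DuV64}.

\begin{table}[ht]
\caption{Derived subgroups and normalizers of the Kleinian groups.}
\label{tab:klein}
\def\arraystretch{1.2}
\begin{tabular}{c|cccccc}
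$K$ & $\sfC_d$ $(d\geq3)$ & $\sfD_2$ & $\sfD_d$ $(d\geq3)$ & $\sfT$ & $\sfO$ & $\sfI$\\
\hline
$[K,K]$ & $1$ & $\sfC_2$ & $\sfC_d$ & $\sfD_2$ & $\sfT$ & $\sfI$\\
$N_\BBS(K)$ & $\BBT\cup\BBT\bfj$ & $\sfO$ & $\sfD_{2d}$ & $\sfO$ & $\sfO$ & $\sfI$
\end{tabular}
\end{table}

We write $\Phi(X)$ for the Frattini subgroup of a finite group $X$.

\begin{lemma}
\label{lem:frattini}
If $X$ is a finite subgroup of $\BBS$ or of $\SO_3(\BBR)=\BBS/\{\pm1\}$, then $\Phi(X)$ is cyclic.
\end{lemma}
\begin{proof}
This is clear if $X$ has a cyclic subgroup of index at most $2$. Otherwise $X$ has a normal subgroup of order at most $2$ with quotient $A_4$, $S_4$ or $A_5$, and these three groups have trivial Frattini subgroup.
\end{proof}

\subsection{Supplements}
Let $M$ be a normal subgroup of a finite group $\Gamma$. We use two elementary facts throughout. First, if $\Gamma$ acts on a set and preserves an orbit of $M$, then the stabilizer of a point of this orbit is a supplement to $M$ in $\Gamma$ (the Frattini argument). Second, if $\Gamma$ and $D$ are subgroups of a common group and $\Gamma\subseteq MD$, then $D\cap\Gamma$ is a supplement to $M$ in $\Gamma$.

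\begin{defn}
A supplement $C$ to $M$ in $\Gamma$ is \emph{thin} if $C\cap M$ is cyclic.
\end{defn}

\begin{lemma}
\label{lem:thin}
The group $M$ has a thin supplement in $\Gamma$ in each of the following cases.
\begin{enumerate}
\item\label{thin:1} The quotient $\Gamma/M$ is cyclic.
\item\label{thin:2} There are a supplement $D$ and a homomorphism $f:D\to\BBS$ that is injective on $D\cap M$.
\item\label{thin:3} There are a supplement $D$ and a homomorphism $f:D\to\BBS/\{\pm1\}$ whose restriction to $D\cap M$ lifts to an embedding of $D\cap M$ in $\BBS$.
\end{enumerate}
\end{lemma}
\begin{proof}
In \ref{thin:1} there is a cyclic supplement. In the other cases, let $C\leq D$ be a minimal supplement. If a maximal subgroup $C_1$ of $C$ did not contain $C\cap M$, then $C=(C\cap M)C_1$ and $C_1$ would be a supplement. So $C\cap M\leq\Phi(C)$, and $f(C\cap M)\leq\Phi(f(C))$ is cyclic by Lemma~\ref{lem:frattini}. This proves \ref{thin:2}. It also proves \ref{thin:3}, because a Kleinian group that is cyclic modulo $\pm1$ is abelian, hence cyclic.
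\end{proof}

Part \ref{thin:2} applies when $D$ is isomorphic to a Kleinian group, and when $D$ stabilizes a line of $V$ on which $D\cap M$ acts faithfully.

\subsection{Reduction to irreducible components}

\begin{lemma}
\label{lem:components}
Let $M=M_1\times\dots\times M_k$ be a reflection group that is normal in a finite group $N\leq\U_n(\BBH)$. Let $\Gamma_i$ be the group induced on $V_i$ by the stabilizer of $V_i$ in $N$. For one space $V_i$ in each $N$-orbit, choose a supplement $D_i$ to $M_i$ in $\Gamma_i$. Then $M$ has a supplement $C$ in $N$ with $C\cap M=Z_1\times\dots\times Z_k$, where $Z_j\leq M_j$ is conjugate to $D_i\cap M_i$ if $V_j$ lies in the orbit of $V_i$.
\end{lemma}
\begin{proof}
Let $V_{i(j)}$ be the chosen space in the orbit of $V_j$, and pick $n_j\in N$ with $n_jV_{i(j)}=V_j$. For $g\in N$ with $gV_j=V_l$, let $g_j\in\Gamma_{i(j)}$ be the restriction of $n_l^{-1}gn_j$ to $V_{i(j)}$. Then $(hg)_j=h_lg_j$ for all $h\in N$. Hence
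\[C:=\{g\in N\mid g_j\in D_{i(j)}\text{ for all }j\}\]
is a subgroup. Replacing $g$ by $gm_1\cdots m_k$ with $m_j\in M_j$ multiplies $g_j$ on the right by $n_j^{-1}m_jn_j$. These elements of $M_{i(j)}$ can be chosen independently, so $N=CM$. The same computation shows that $C\cap M=\prod_jn_j(D_{i(j)}\cap M_{i(j)})n_j^{-1}$.
\end{proof}

\subsection{The classification}
\label{sec:classify}
Let $K$ be a Kleinian group and let $[K,K]\leq H\leq K$. The monomial matrices with non-zero entries in $K$ form the group $K\wr S_n$. Multiplying the non-zero entries gives a homomorphism
\[\delta_H:K\wr S_n\to K/H,\]
whose kernel is the reflection group $G_n(K,H)$. In the notation of \cite{ST54}, we have $G_n(\sfC_d,\sfC_e)=G(d,d/e,n)$.

By \cite{ST54} and \cite[Thms.~2.9, 3.6 and 4.2]{Coh80}, an irreducible quaternionic reflection group of rank $n\geq3$ is conjugate to one of the following:
\begin{enumerate}[(a)]
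\item\label{cl:a} a real reflection group;
\item\label{cl:b} a complex group $G(d,d,n)$ with $d\geq3$, or one of $G_{24},\dots,G_{27}$, $G_{29}$, $G_{31},\dots,G_{34}$;
\item\label{cl:c} a group $G_n(K,H)$ with $|K|\geq3$ and $H\neq1$;
\item\label{cl:d} one of the primitive groups $W(Q)$, $W(R)$ of rank $3$, $W(S_1)$, $W(S_2)$, $W(S_3)$, $W(T)$ of rank $4$, or $W(U)$ of rank $5$.
\end{enumerate}
The corrections to Cohen's lists in \cite{Tay25,Wal25} concern rank $2$, where the proof of Theorem~\ref{thm:main} does not need a list.

\section{Real and complex reflection groups}
\label{sec:complex}

For a real group, we only have to add the scalar matrices to Howlett's argument.

\begin{prop}
\label{prop:real}
Let $M\leq\Or_n(\BBR)$ be an irreducible real reflection group and let $N$ be its normalizer in $\U_n(\BBH)$.
\begin{enumerate}
\item There is a subgroup $D$ with $N=MD$ and $|D\cap M|\leq2$. In particular, $M$ has a thin supplement in every finite group between $M$ and $N$.
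\item\label{real:2} If $M$ is of type $A_n$ with $n\geq2$, then $N=M\times\BBS I$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\gamma\in N$. As a real $M$-module, $\BBH^n$ is a sum of four copies of $\BBR^n$. So conjugation by $\gamma$ preserves the character of $M$ on $\BBR^n$, and it agrees on $M$ with conjugation by some $g\in\Or_n(\BBR)$. Since $M$ spans $\Mat_n(\BBR)$, we have $g^{-1}\gamma\in\BBS I$.

Let $A$ be the stabilizer of a chamber in $N\cap\Or_n(\BBR)$. As $M$ is simply transitive on chambers, we get $N=MD$ with $D=\BBS I\cdot A$. An element of $D\cap M$ is a real matrix, so it lies in $\pm A$ and maps the chamber to itself or to its negative. There are at most two such elements in $M$.

In type $A_n$ with $n\geq2$, we have $A=\langle-w_0\rangle$, where $w_0$ is the longest element, and $-I\notin M$. This gives \ref{real:2}.
\end{proof}

For the complex groups, the chambers are replaced by Springer's regular eigenlines.

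\begin{prop}
\label{prop:complex}
Let $M\leq\U_n(\BBC)$ be one of the groups in Section~\ref{sec:classify}~\ref{cl:b}, and let $M\trianglelefteq\Gamma\leq\U_n(\BBH)$ with $\Gamma$ finite. Then $M$ has a thin supplement in $\Gamma$.
\end{prop}
\begin{proof}
Let $h$ be the largest degree of $M$. By \cite[App.~D]{LT09}, exactly one degree and exactly one codegree, namely $0$, are divisible by $h$. The theory of regular elements \cite{Spr74}, \cite[Ch.~11]{LT09} then gives the following. The non-zero $\zeta_h$-eigenspaces in $\BBC^n$ of elements of $M$ are lines, these lines form a single $M$-orbit, and the pointwise stabilizer in $M$ of each of them is trivial. Passing to inverses shows that $\overline{\zeta}_h$ gives the same lines. Let $\mathcal L$ be the set of lines in $\BBH^n$ that they span.

We claim that $\Gamma$ preserves $\mathcal L$. The character of $M$ on $\BBC^n$ is irreducible and not real, so the real span of $M$ is $\Mat_n(\BBC)$. Hence every $\gamma\in\Gamma$ normalizes its centre $\BBC I$, and therefore $\gamma=g$ or $\gamma=g\cdot\bfj I$ with $g\in\U_n(\BBC)$. Let $0\neq v\in\BBC^n$ and $c\in M$ satisfy $cv=v\zeta_h$. In the first case, $gv$ is a $\zeta_h$-eigenvector of $\gamma c\gamma^{-1}\in M$. In the second, $\gamma(v\BBH)=g\overline v\BBH$, and $g\overline v$ is a $\overline\zeta_h$-eigenvector of $\gamma c\gamma^{-1}=g\overline cg^{-1}\in M$. This proves the claim.

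The stabilizer $D$ of a line in $\mathcal L$ is thus a supplement, and $D\cap M$ acts faithfully on this line. Now apply Lemma~\ref{lem:thin}~\ref{thin:2}.
\end{proof}

\section{Imprimitive quaternionic reflection groups}
\label{sec:imprim}

Most of the supplements in this section are built from two monomial matrices. The first is modelled on a Coxeter element of $G(d,1,n)$.

\begin{notation}
\label{not:xy}
Let $n\geq2$ and let $a,b\in\BBS$, where $a$ has finite order, $b^2=-1$ and $bab^{-1}=a^{-1}$. Number the standard basis of $\BBH^n$ as $e_0,\dots,e_{n-1}$, and define $e_k$ for all $k\in\BBZ$ by $e_{k+n}=e_ka$. The rules
\[ye_k=e_{k+1},\qquad xe_k=e_{-k}b\qquad(k\in\BBZ)\]
are compatible with this relation, so they define monomial matrices $y$ and $x$. One non-zero entry of $y$ is $a$ and the others are $1$. One non-zero entry of $x$ is $b$, in position $(0,0)$, and the others are $a^{-1}b$. We have
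\[y^n=aI,\qquad x^2=-I,\qquad xyx^{-1}=y^{-1}.\]
If $a$ has even order, then $-I\in\langle y\rangle$, and $\langle x,y\rangle$ is isomorphic to a binary dihedral group.
\end{notation}

\begin{prop}
\label{prop:imprim}
Let $M=G_n(K,H)$ with $n\geq2$ and $|K|\geq3$. Let $\Gamma\leq\U_n(\BBH)$ be a finite group of monomial matrices with $M\trianglelefteq\Gamma$. Then $M$ has a thin supplement in $\Gamma$.
\end{prop}
\begin{proof}
Put $\tilde K=N_\BBS(K)$, and let $N$ be the group of monomial matrices whose non-zero entries all lie in one coset of $K$ in $\tilde K$. We first show that $\Gamma\leq N$. Since $S_n\leq M$, it suffices to consider $\diag(a_0,\dots,a_{n-1})\in\Gamma$. Conjugating the transpositions by this element shows that $a_ka_0^{-1}\in K$ for all $k$. Conjugating the matrices $\diag(g,g^{-1},1,\dots,1)$ with $g\in K$ shows that $a_0\in\tilde K$.

Let $\eta:N\to\tilde K/K$ record the coset of the entries. Its kernel is $B=K\wr S_n$. The kernel of $\delta=\delta_{[K,K]}:B\to K/[K,K]$ is contained in $M$. So if a subgroup $D\leq N$ satisfies
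\begin{equation}
\label{eq:supp}
\eta(D)=\tilde K/K\quad\text{and}\quad\delta(D\cap B)=K/[K,K],
\end{equation}
then $N=MD$, and $D\cap\Gamma$ is a supplement to $M$ in $\Gamma$.

Suppose that $K=\sfC_d$. Take $(a,b)=(\zeta_d,\bfj)$ in Notation~\ref{not:xy} and let $D=\langle\BBT I,y,x\rangle$. The group $\BBT\langle y\rangle$ has index $2$ in $D$, and the other elements of $D$ have their non-zero entries in $\BBT\bfj$. A matrix $zy^k$ with $z\in\BBT$ lies in $B$ only if $z\in K$, and then $zI$ is a power of $y^n$. Hence $D\cap B=\langle y\rangle$. So \eqref{eq:supp} holds and $D\cap\Gamma$ is thin.

For non-abelian $K$, we find a group $D$ that satisfies \eqref{eq:supp} and is isomorphic to a Kleinian group. This suffices by Lemma~\ref{lem:thin}~\ref{thin:2}.
\begin{enumerate}
\item If $K$ is $\sfO$ or $\sfI$, then $\tilde K=K$ and $|K/[K,K]|\leq2$. So $D$ can be taken cyclic.

\item If $K=\sfT$, let $(a,b)=(-\omega,\xi)$. If $K=\sfD_d$ with $d$ odd, let $(a,b)=(\bfj,\bfi)$. In both cases $a$ has even order and generates $K/[K,K]$, while $b$ generates $\tilde K/K$. So $D=\langle x,y\rangle$ works.

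\item If $K=\sfD_d$ with $d$ even and $n$ is odd, take $D=\tilde KI$. Since $K/[K,K]$ is a four-group, $\delta(gI)$ is the class of $g$ for every $g\in K$.

\item Let $K=\sfD_d$ with $d\geq4$ even, and let $n$ be even. Take $(a,b)=(\bfj,\bfi)$ and put
\[u=\zeta_{4d},\qquad t=\diag(1,u,1,u,\dots,1,u),\qquad x'=txt^{-1},\qquad y'=tyt^{-1}.\]
Then $D=\langle x',y'\rangle$ is binary dihedral. The matrix $y$ changes the parity of every index, so all non-zero entries of $y'$ lie in $uK$. Thus $y'\in N$, and $\eta(y')$ generates $\tilde K/K$.

The matrices $x$ and $y^2$ preserve parity. The non-zero entries of $y'^2$ are $\bfj$, $u\bfj u^{-1}=\zeta_{2d}\bfj$, and $n-2$ ones. As $-1\in\sfC_d$, it follows that $\delta(y'^2)$ generates $\sfC_{2d}/\sfC_d$. The matrix $x'$ has one entry $\bfi\in\sfC_{2d}$ and $n-1$ entries in $\sfC_{2d}\bfj$. So $x'\in B$ and $\delta(x')\notin\sfC_{2d}/\sfC_d$. This gives \eqref{eq:supp}.

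\item Let $K=\sfD_2$ and let $n$ be even. Let $\sigma$ be the transposition of the first two coordinates, and let $t=\diag(\omega,\omega^{-1},1,\dots,1)$. Define an injective homomorphism $\rho:\sfO\to\U_n(\BBH)$ by
\[\rho(g)=\begin{cases}t(gI)t^{-1},&g\in\sfT,\\ t(gI)\sigma t^{-1},&g\notin\sfT.\end{cases}\]
For $g\in\sfT$, the non-zero entries of $\rho(g)$ are $\omega g\omega^{-1}$, $\omega^{-1}g\omega$ and $n-2$ copies of $g$. For $g\notin\sfT$, the first two are replaced by $\omega g\omega$ and $\omega^{-1}g\omega^{-1}$. Since $\sfO/K\cong S_3$, all these entries lie in $gK$. So $\rho(g)\in N$ and $\eta(\rho(g))=gK$. For $g\in K$, the three conjugates of $g$ under $\langle\omega\rangle$ have product $\pm1$. As $n$ is even, $\delta(\rho(g))$ is therefore the class of $g$. Thus $D=\rho(\sfO)$ satisfies \eqref{eq:supp}.\qedhere
\end{enumerate}
\end{proof}

For the groups in Section~\ref{sec:classify}~\ref{cl:c}, the hypothesis that $\Gamma$ is monomial is automatic.

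\begin{lemma}
\label{lem:monomial}
If $n\geq3$ and $H\neq1$, then the normalizer of $G_n(K,H)$ in $\U_n(\BBH)$ consists of monomial matrices.
\end{lemma}
\begin{proof}
The group $G_n(K,H)$ has two orbits of root lines. One consists of the $n$ coordinate lines. The other consists of the $|K|\binom n2>n$ lines $(e_k-e_lg)\BBH$ with $k<l$ and $g\in K$. The normalizer permutes these two orbits, so it preserves each.
\end{proof}

\section{Groups of rank 2}
\label{sec:rank2}

In this section $M$ is an irreducible reflection group of rank $2$, and $M\trianglelefteq\Gamma\leq\U_2(\BBH)$ with $\Gamma$ finite. Such an $M$ may have several systems of imprimitivity \cite{Tay25}, so we divide into cases according to $\Gamma$. Conjugation on the five-dimensional real space
\[E=\left\{\begin{pmatrix}r&q\\\overline q&-r\end{pmatrix}\;\middle|\;r\in\BBR,\ q\in\BBH\right\}\]
gives the familiar isomorphism $\U_2(\BBH)/\{\pm I\}\cong\SO(E)$. In particular, $\U_2(\BBH)$ is transitive on the lines and on the planes of $E$.

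The stabilizer of the line spanned by $\diag(1,-1)$ is the group of monomial matrices. The stabilizer of the plane $E_0$ of real matrices in $E$ is $J=\BBS I\cdot\Or_2(\BBR)$, because $\Or_2(\BBR)$ induces all of $\Or(E_0)$ and the centralizer of $E_0$ is $\BBS I$.

\begin{lemma}
\label{lem:plane}
If $\Gamma$ stabilizes a plane in $E$, then $M$ has a thin supplement in $\Gamma$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma\leq J$. There are natural maps $\alpha:J\to\BBS/\{\pm1\}$ and $\beta:J\to\Or(E_0)$, with kernels $\Or_2(\BBR)$ and $\BBS I$, respectively.

Suppose that $\beta(M)\not\leq\SO(E_0)$. Then $\beta(M)$ is a real reflection group, and the stabilizer of one of its chambers is a complement to $\beta(M)$ in $\beta(\Gamma)$. The preimage $D\leq\Gamma$ of this complement is a supplement with $D\cap M\leq\BBS I$. Lemma~\ref{lem:thin}~\ref{thin:3} applies with $f=\alpha$.

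Otherwise $M\leq\BBS I\cdot\SO_2(\BBR)$. If $\alpha(M)$ were cyclic, then $M$ would be abelian and hence reducible. So $\alpha(M)$ is a non-cyclic finite subgroup of $\SO_3(\BBR)$. Every such group has a complement in its normalizer in $\SO_3(\BBR)$. Indeed, a dihedral group of order $2k\geq6$ has a dihedral normalizer of order $4k$, the four-group and $A_4$ have normalizer $S_4$, and $S_4$ and $A_5$ are self-normalizing. Let $D\leq\Gamma$ be the preimage of a complement to $\alpha(M)$ in $\alpha(\Gamma)$. Then $D$ is a supplement and $D\cap M\leq\SO_2(\BBR)$ is cyclic.
\end{proof}

\begin{lemma}
\label{lem:line}
If $\Gamma$ stabilizes a line in $E$, then $M$ has a thin supplement in $\Gamma$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is monomial. By \cite[Thm.~2.2]{Coh80} (see also \cite[Sect.~4]{Tay25}), we can rescale the basis so that $M$ is generated by the transposition $\sigma$ and its diagonal subgroup
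\[M^0=\{\diag(g,g')\mid g,g'\in K,\ \phi(gH)=g'H\}.\]
Here $H\trianglelefteq K$ are Kleinian groups, $\phi$ is an automorphism of $K/H$, and $K$ is generated by the elements $g$ with $\phi(gH)=g^{-1}H$.

If $K/H$ is abelian, then $\phi$ is inversion and $M=G_2(K,H)$. In this case Proposition~\ref{prop:imprim} applies if $|K|\geq3$, and Proposition~\ref{prop:real} applies if $|K|\leq2$.

So let $K/H$ be non-abelian, and let $\Gamma^0$ be the diagonal subgroup of $\Gamma$. If $\diag(a,b)\in\Gamma^0$, then conjugating $\sigma$ and $M^0$ shows that $a$ and $b$ normalize $K$ and $H$, and that
\begin{equation}
\label{eq:ab}
ab^{-1}\in K,\qquad\phi\circ\rho_a=\rho_b\circ\phi,
\end{equation}
where $\rho_a$ and $\rho_b$ are the automorphisms of $K/H$ induced by conjugation. There are three cases.
\begin{enumerate}
\item Let $K=\sfD_d$ with $d\geq3$. Then $H\leq\sfC_{2d}$, and $A=\sfC_{2d}/H$ has order at least $3$. We have $\phi(A)=A$. Indeed, $A$ is the only cyclic subgroup of index $2$ in $K/H$ unless $K/H\cong\sfD_2$, and an automorphism of $\sfD_2$ that inverts a generating set preserves every subgroup.

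Now $a,b\in\sfD_{2d}$, and $\rho_a$ is trivial on $A$ if and only if $a\in\BBT$. So by \eqref{eq:ab}, either $a,b\in\BBT$ or $a,b\in\BBT\bfj$. Therefore $\Gamma=\Gamma^0\langle\sigma\rangle$ stabilizes the plane in $E$ given by $r=0$ and $q\in\BBC\bfj$, and Lemma~\ref{lem:plane} applies.

\item Let $K\in\{\sfD_2,\sfT\}$ and $H=1$. Then $\phi$ is conjugation by an element of $\sfO$, so $M^0$ is conjugate to $KI$. The fixed space of $KI$ in $E$ is $E_0$. Since $M^0\trianglelefteq\Gamma$, the group $\Gamma$ again stabilizes a plane.

\item In the remaining cases, $(K,H)=(\sfT,\sfC_2)$ or $K\in\{\sfO,\sfI\}$. Consider the homomorphism $\Gamma^0/M^0\to N_\BBS(K)/K$ given by the first entry. An element of its kernel is represented by some $\diag(1,b)$. By \eqref{eq:ab}, we have $b\in K$ and $bH\in Z(K/H)$. Hence
\[|\Gamma:M|=|\Gamma^0:M^0|\leq|N_\BBS(K):K|\cdot|Z(K/H)|\leq2,\]
and Lemma~\ref{lem:thin}~\ref{thin:1} applies.\qedhere
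\end{enumerate}
\end{proof}

\begin{prop}
\label{prop:rank2}
In rank $2$, the group $M$ always has a thin supplement in $\Gamma$.
\end{prop}
\begin{proof}
Let $\overline\Gamma$ and $\overline M\neq1$ be the images of $\Gamma$ and $M$ in $\SO(E)$. Suppose first that $\overline\Gamma/\overline M$ is cyclic, generated by the image of $\gamma\in\Gamma$. If $-I\in M$ or $-I\notin\Gamma$, then $\Gamma/M$ is cyclic. Otherwise $C=\langle\gamma,-I\rangle$ is a supplement, and $C\cap M$ embeds in the cyclic group $C/\langle-I\rangle$. So we may assume that $\overline\Gamma/\overline M$ is not cyclic. By Lemmas~\ref{lem:plane} and~\ref{lem:line}, we may also assume that $\overline\Gamma$ is irreducible on $E$.

By \cite[Cor.~2]{MZ11}, an irreducible finite subgroup of $\SO_5(\BBR)$ is isomorphic to $A_5$, $S_5$, $A_6$ or $S_6$, or is conjugate to a subgroup of the group $\Delta\rtimes S_5$ of signed permutation matrices of determinant $1$. Here $\Delta\cong\sfC_2^4$ is the diagonal subgroup. All proper quotients of the first four groups are cyclic, so we may take $\overline\Gamma\leq\Delta\rtimes S_5$.

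The image of $\overline\Gamma$ in $S_5$ is transitive, and every proper quotient of a transitive group of degree $5$ is cyclic. Hence $\overline\Gamma\cap\Delta\neq1$. An element of order $5$ acts irreducibly on $\Delta$, so $\Delta$ is a minimal normal subgroup of $\overline\Gamma$. It is its own centralizer, so $\Delta\leq\overline M$. As $\overline\Gamma/\overline M$ is not cyclic, it follows that $\overline M=\Delta$. The preimage in $\Gamma$ of $\overline\Gamma\cap S_5$ is now a supplement that meets $M$ in a subgroup of $\{\pm I\}$.
\end{proof}

\section{Primitive groups of rank at least 3}
\label{sec:prim}

\subsection{Supplements}
It remains to consider the seven groups in Section~\ref{sec:classify}~\ref{cl:d}. By \cite[Sect.~5.2]{RS26}, each of them other than $W(S_1)$ has a conjugacy class of parabolic subgroups of Coxeter type $A_{n-1}$, where $n$ is the rank, which is the only class of that type and length. These classes are given in Table~\ref{tab:typeA}. In \cite{RS26}, the types $A_2$, $A_3$ and $A_4$ appear as $G(3,3,2)$, $G(2,2,3)$ and $\mathfrak S_5$.

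\begin{table}[ht]
\caption{Classes of parabolic subgroups determined by their type and length.}
\label{tab:typeA}
\def\arraystretch{1.2}
\begin{tabular}{c|cccccc}
$M$ & $W(Q)$ & $W(R)$ & $W(S_2)$ & $W(S_3)$ & $W(T)$ & $W(U)$\\
\hline
type & $A_2$ & $A_2$ & $A_3$ & $A_3$ & $A_3$ & $A_4$\\
length & $336$ & $8400$ & $864$ & $17280$ & $900$ & $38016$
\end{tabular}
\end{table}

\begin{prop}
\label{prop:prim}
Let $M$ be one of the groups in Table~\ref{tab:typeA}, and let $M\trianglelefteq\Gamma\leq\U_n(\BBH)$ with $\Gamma$ finite. Then $M$ has a thin supplement in $\Gamma$.
\end{prop}
\begin{proof}
Let $P$ belong to the class in the table. This class is $\Gamma$-stable, so $\Gamma=MN_\Gamma(P)$. Proposition~\ref{prop:real}~\ref{real:2}, applied to the action on $\Fix(P)^\perp$, shows that $N_\Gamma(P)=P\times D$ with $D=C_\Gamma(P)$. So $D$ is a supplement to $M$. It stabilizes the line $\Fix(P)$, and the kernel of $D\cap M$ on this line is $D\cap P=1$. Lemma~\ref{lem:thin}~\ref{thin:2} applies.
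\end{proof}

The group $W(S_1)$ has order $6912=2^83^3$. We need the following facts about it from \cite[Sect.~5.2]{RS26}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} It has $36$ reflections. They have order $2$ and are all conjugate.
\item\label{S2} Its parabolic subgroups of rank $2$ are of type $G(3,3,2)$ or $\sfC_2^2$. Those of type $\sfC_2^2$ are all conjugate, and for such a subgroup $P$ the pointwise stabilizer of $\Fix(P)^\perp$ is again of type $\sfC_2^2$. In particular, $-I$ is a product of four reflections of $W(S_1)$.
\item\label{S3} It has a single class of parabolic subgroups of type $G(3,3,3)$, of length $64$.
\end{enumerate}
A subgroup $P$ as in \ref{S3} has order $54$ and its normalizer has order $108$. Hence
\begin{equation}
\label{eq:S1}
N_{W(S_1)}(P)=P\times\langle-I\rangle.
\end{equation}

\begin{prop}
\label{prop:S1}
Let $M=W(S_1)\trianglelefteq\Gamma\leq\U_4(\BBH)$ with $\Gamma$ finite. Then $M$ has a supplement $D$ in $\Gamma$ with $D\cap M\cong\sfC_6\times\sfC_2$.
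\end{prop}
\begin{proof}
Let $P$ be as in \ref{S3} and let $r\in P$ be a reflection. The nine reflections of $P$ are conjugate in $P$. Applying the Frattini argument twice, we see that $D=N_\Gamma(P)\cap C_\Gamma(r)$ is a supplement. By \eqref{eq:S1}, we have $D\cap M=C_P(r)\times\langle-I\rangle$. The group $C_P(r)$ has order $6$ and contains the central involution $r$, so it is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:2}]
By Lemma~\ref{lem:components} and Proposition~\ref{prop:S1}, it suffices to find a thin supplement when $M$ is irreducible, normal in $G$, and not of type $W(S_1)$. In rank $1$ use Lemma~\ref{lem:thin}~\ref{thin:2}, and in rank $2$ use Proposition~\ref{prop:rank2}. In higher rank, the four cases of Section~\ref{sec:classify} are covered, in order, by Proposition~\ref{prop:real}, Proposition~\ref{prop:complex}, Proposition~\ref{prop:imprim} with Lemma~\ref{lem:monomial}, and Proposition~\ref{prop:prim}.
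\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{main:1}]
Every reflection of $G$ lies in one irreducible component of $G$. So $M$ and $N_G(M)$ decompose along these components, and we may assume that $G$ is irreducible. By part \ref{main:2}, we may also assume that $M_1$ is of type $W(S_1)$.

Then $G$ is not a complex reflection group. It is not monomial either. Otherwise $M_1$ would permute transitively the coordinates that occur in its roots. If it fixed a non-zero vector in the span of these coordinates, it would be conjugate to a group of permutation matrices, hence real. If not, this span would be $V_1$, and $M_1$ would be imprimitive. Both are false. So $G$ is one of $W(S_1)$, $W(S_2)$, $W(S_3)$, $W(T)$ and $W(U)$. Put $N=N_G(M)$.

Suppose that $G$ has rank $4$, so that $M=M_1$. Let $P\leq M$ be as in \ref{S3}. By \cite[Sect.~5.2]{RS26}, every parabolic subgroup of $G$ of rank $3$ and of order divisible by $27$ is of type $G(3,3,3)$. Applying this to the pointwise stabilizer of $\Fix(P)$ shows that $P$ is parabolic in $G$. By Theorem~\ref{thm:RS}, it has a complement $B$ in $N_G(P)$. Then $N=MN_N(P)=M(B\cap N)$, and $B\cap M\cong N_M(P)/P$ has order $2$ by \eqref{eq:S1}.

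Finally, let $G=W(U)$. By the same tables, a parabolic subgroup of rank $4$ is of type $W(S_1)$ or has order at most $648$. So $M_1$ is parabolic, and it has a complement $B$ in $N_G(M_1)$ by Theorem~\ref{thm:RS}. All reflections of $G$ have order $2$, so $M=M_1\times L$ with $|L|\leq2$, and both factors are normal in $N$. Then $C=(B\cap N)L$ is a supplement to $M$ in $N$. Since $|B\cap M|\leq2$, we have $C\cap M=(B\cap M)L=Z_1\times L$ with $Z_1\leq M_1$ of order at most $2$.
\end{proof}

\subsection{An example}
The following example proves Theorem~\ref{thm:main}~\ref{main:3}.

\begin{example}
\textbf{Construction of the group.}
Let $\Sigma$ consist of the four coordinate lines of $\BBH^4$ and the $32$ lines spanned by the vectors
\[(1,\pm1,\pm1,\pm1),\quad(1,\pm\bfi,\pm\bfj,\pm\bfk),\quad(1,\pm\bfj,\pm\bfk,\pm\bfi),\quad(1,\pm\bfk,\pm\bfi,\pm\bfj),\]
with independent signs. Let $M$ be generated by the reflections of order $2$ with these root lines. Let $\tau$ be the transposition of the last two coordinates, and put
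\[a=\diag(1,\bfi,\bfj,\bfk),\qquad w=\omega I,\qquad b=(\xi I)\tau.\]
The matrices $a$, $w$, $b$, $\bfi I$ and the sign changes preserve $\Sigma$, and the group they generate is transitive on the $32$ non-coordinate lines. To see that $M$ preserves $\Sigma$, it is therefore enough to consider the reflection $s$ with root $(1,1,1,1)$.

The twelve real lines form a root system of type $D_4$, so $s$ preserves them. The group $\langle\bfi I,w,b\rangle$ commutes with $s$ and is transitive on the other $24$ lines. Finally,
\[s(1,\bfi,\bfj,\bfk)=(1,-\bfj,-\bfk,-\bfi)\cdot\tfrac12(1-\bfi-\bfj-\bfk).\]
So $M$ preserves $\Sigma$. Only $\pm I$ fix all lines in $\Sigma$, so $M$ is finite.

Distinct lines in $\Sigma$ meet at an angle of $\pi/2$ or $\pi/3$, and their non-orthogonality graph is connected. Thus $M$ is irreducible and is generated by a single class of $36$ reflections, any two of which have a product of order at most $3$. The only generating class of reflections that a group $G_4(K,H)$ can have is of length $6|K|$, and for $|K|=6$ it contains two reflections with a product of order $6$. The primitive groups of rank $4$ other than $W(S_1)$ have classes of reflections of length $10$, $12$, $40$, $60$, $72$ or $180$. Hence $M$ is of type $W(S_1)$.

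\textbf{The overgroup.}
The group $M$ is solvable by Burnside's theorem, and it is generated by one class of involutions. So its derived subgroup $M'$ has index $2$ and consists of the products of an even number of reflections. In particular,
\[-I\in M',\qquad a^2=\diag(1,-1,-1,-1)\in M\setminus M',\qquad a\notin M.\]

Let $X=\langle a,w,b\rangle$ and $G=MX$, so that $M\trianglelefteq G$. The conjugates of $a$ under $\langle w\rangle$ generate a quaternion group $Y$ of order $8$, and
\[bab^{-1}=a^{-1},\qquad bwb^{-1}=w^{-1},\qquad b^2=-I.\]
Hence $X/\langle-I\rangle\cong Y\rtimes S_3$ and $X/\langle-I,a^2\rangle\cong S_4$. Every non-trivial normal subgroup of this $S_4$ contains the image of $a$. So $X\cap M=\langle-I,a^2\rangle$, and therefore
\[G/M\cong S_4,\qquad G/M'\cong Y\rtimes S_3.\]
The third derived subgroup of $G/M'$ is $M/M'$.

\textbf{Non-existence of a thin supplement.}
Suppose that $C$ is a supplement with $F=C\cap M$ cyclic. The square of an element of $C\cap aM$ lies in $a^2M'$, so $CM'=G$. The automorphism group of $F$ is abelian, so $C'$ centralizes $F$. Since $C/F\cong S_4$, the group $C''$ is a central extension of a four-group. Thus $C'''$ has order at most $2$. On the other hand, $C'''$ maps onto $M/M'$. So $C'''=\langle z\rangle$ for an involution $z\in F\setminus M'$, which is central in $C$. As $z$ is the only involution of $F$, the group $C\cap M'$ has odd order.

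We have $z\neq-I$, because $-I\in M'$. If $\Fix(z)$ had dimension $2$, then by \ref{S2} the element $z$ would be the product of the two reflections in a parabolic subgroup $\sfC_2^2$, and again $z\in M'$. So $z$ or $-z$ is a reflection of $M$, and $C$ stabilizes a line $v\BBH\in\Sigma$. We take $v$ with entries in $\BBH_\BBQ=\BBQ+\BBQ\bfi+\BBQ\bfj+\BBQ\bfk$.

Since $|C\cap M'|$ is odd, the involution $bM'$ of $G/M'$ lifts to an involution $g\in C$. Then $gv=\pm v$. But the matrices in $M$ have entries in $\BBH_\BBQ$, so $g\in bM'$ has entries in $\sqrt2\,\BBH_\BBQ$. This is a contradiction.
\end{example}

\section{The defect of a parabolic subgroup}
\label{sec:para}

Let $(G,P)$ be one of the pairs in Theorem~\ref{thm:RS} and let $N=N_G(P)$. By that theorem, $\partial(G,P)\geq2$. Theorem~\ref{thm:defect} follows from Propositions~\ref{prop:defimprim} and~\ref{prop:defprim} below.

\subsection{The imprimitive groups}
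Let $G=G_n(K,H)$, let $\lambda$ be a partition of $m<n$, and put $q=n-m$. Divide the last $m$ coordinates into blocks whose sizes are the parts of $\lambda$, and let $S_\lambda$ be the corresponding Young subgroup. Then
\[P=P_\lambda=G_q(K,H)\times S_\lambda.\]
Let $\Gamma_\lambda\leq K\wr S_m$ be generated by the matrices that multiply one block by an element of $K$ and the matrices that exchange two blocks of equal size, keeping the order within the blocks. By \cite[Sect.~3.1]{RS26},
\[N=\{\diag(A,sA')\mid A\in K\wr S_q,\ s\in S_\lambda,\ A'\in\Gamma_\lambda,\ \delta_H(A)\delta_H(A')=1\},\]
and $\diag(A,sA')\mapsto A'$ induces an isomorphism $N/P\cong\Gamma_\lambda$.

\begin{lemma}
\label{lem:Y}
If $Y\leq K\wr S_q$ satisfies $\delta_H(Y)=K/H$, then $P$ has a supplement $C$ in $N$ with $C\cap P\cong Y\cap G_q(K,H)$.
\end{lemma}
\begin{proof}
Take $C=N\cap(Y\times\Gamma_\lambda)$. It maps onto $\Gamma_\lambda$ by the hypothesis on $Y$, and the kernel is $Y\cap G_q(K,H)$.
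\end{proof}

\begin{prop}
\label{prop:defimprim}
Let $(G,P)$ be as in Theorem~\ref{thm:RS}~\ref{RS:1}. If $(K,H)=(\sfD_d,\sfC_d)$ and $q=1$, then $\partial(G,P)$ is the largest power $d_2$ of $2$ dividing $d$. Otherwise $\partial(G,P)=2$. In both cases the minimum is attained by a thin supplement.
\end{prop}
\begin{proof}
Suppose that $|K:H|=2$. Then $-1\in H$, and $K\setminus H$ contains an element $g$ of order $4$: we can take $g=\zeta_{2d}\bfj$ if $K=\sfD_d$, and $g=\xi$ if $K=\sfO$. Lemma~\ref{lem:Y} with $Y=\langle\diag(g,1,\dots,1)\rangle$ gives $|C\cap P|=2$.

Now let $(K,H)=(\sfD_d,\sfC_d)$. Taking for $Y$ a Sylow $2$-subgroup of $K$, placed in the first coordinate, gives $C\cap P\cong\sfC_{d_2}$. This settles the case $d_2=2$, and gives the upper bound for $q=1$.

If $4\mid d$ and $q\geq2$, let $Y$ be generated by
\[\diag(\bfj,\bfi,1,\dots,1)\quad\text{and}\quad\diag(\bfi,\zeta_{2d}\bfj,1,\dots,1).\]
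The squares of these two matrices and their commutator all equal $\diag(-1,-1,1,\dots,1)$, so $|Y|=8$. Since $\bfi\in H$, their images under $\delta_H$ generate the four-group $K/H$. So Lemma~\ref{lem:Y} gives $|C\cap P|=2$.

It remains to prove the lower bound for $q=1$. Let $C$ be any supplement. The partition $\lambda$ has at least two odd parts. Choose $c_1,c_2\in C$ whose images in $\Gamma_\lambda$ are multiplication of one odd block by $\bfj$ and multiplication of another odd block by $\zeta_{2d}$, respectively. These images commute, so $[c_1,c_2]\in C\cap P$. By the description of $N$, the top left entry of $c_1$ lies in $\bfj H$, and that of $c_2$ is $\zeta_{2d}^e$ with $e$ odd. So the top left entry of $[c_1,c_2]$ is $\zeta_d^{\pm e}$, whose order is divisible by $d_2$. Hence $d_2$ divides $|C\cap P|$.
\end{proof}

\subsection{The five exceptional pairs}

\begin{prop}
\label{prop:defprim}
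We have $\partial(W(U),\sfC_2^3)=4$. The other four pairs in Theorem~\ref{thm:RS}~\ref{RS:2} have defect $2$.
\end{prop}
\begin{proof}
If $P=\sfC_2$, take $C=N$.

Let $(G,P)=(W(Q),G(4,2,2))$. By \cite[Sect.~5.1]{RS26}, we have $|N|=192$, and $N$ has a subgroup of order $64$ that consists of matrices in $G(4,2,3)$ stabilizing the first coordinate line. So every $2$-element of $N$ has order at most $8$. The group $N/P$ has order $12$ and acts faithfully on the line $\Fix(P)$. It is therefore $\sfC_{12}$ or $\sfD_3$, so it has a normal subgroup of order $3$ and an element of order $4$. Let $g\in N$ have order $3$. Then $P\langle g\rangle\trianglelefteq N$, and $N=PN_N(\langle g\rangle)$ by the Frattini argument. Choose a $2$-element $h\in N_N(\langle g\rangle)$ whose image in $N/P$ has order $4$. Then $C=\langle g\rangle\langle h\rangle$ is a supplement of order at most $24$, so $|C\cap P|\leq2$.

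Let $G=W(U)$. This group is isomorphic to $\sfC_2\times\operatorname{PSU}_5(2)$ by \cite[Sect.~4]{Coh80}, and its reflections are all conjugate. Hence there is a homomorphism $\epsilon:G\to\{\pm1\}$ that sends every reflection to $-1$. The group $N\cap\ker\epsilon$ is a supplement that meets $P$ in a subgroup of index $2$. So $\partial(G,\sfC_2^2)=2$ and $\partial(G,\sfC_2^3)\leq4$.

Now let $P=\sfC_2^3$, with reflections $r_1,r_2,r_3$. We claim that $N$ permutes them transitively. By \cite[Sect.~5.2]{RS26}, the space $\Fix(P)$ contains a root line of $G$, and the pointwise stabilizer $W$ of this line is of type $W(S_1)$. So $P\leq W$. By \ref{S2}, the group $W$ is transitive on the unordered pairs of its orthogonal root lines, and each such pair lies in a unique set of four pairwise orthogonal root lines of $W$. The root lines of $P$ lie in one such set. Its stabilizer in $W$ is transitive on the six pairs in it, so it induces $A_4$ or $S_4$ on the four lines. This proves the claim.

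Suppose that $C$ is a supplement with $|C\cap P|=2$. Since $P$ is abelian, $C\cap P$ is normal in $N=PC$. By the claim, it is generated by $r_1r_2r_3$. As $\epsilon(r_1r_2r_3)=-1$, the group $C\cap\ker\epsilon$ is a complement to $P$ in $N$, contrary to Theorem~\ref{thm:RS}. So every supplement meets $P$ in an elementary abelian group of order at least $4$.
\end{proof}

\end{document}
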